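# A short proof that matrix algebras converge to coadjoint orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rieffel proved that the matrix algebras attached to the multiples $m\mu$ of a highest weight, metrized by their Dirac operators, converge to the coadjoint orbit of $\mu$ in Latrémolière's propinquity. We give a short, self-contained proof. A single inequality, read off from the Casimir operator, controls both the reach and the height of Rieffel's bridge. In a supplement we use the same inequality to show that the length of the bridge has exact order $m^{-1/2}$.

## 1. The theorem

**The spaces.** Let $G$ be a compact connected semisimple Lie group. Fix any Ad-invariant inner product $(\cdot,\cdot)$ on its Lie algebra $\mathfrak g$. It gives $G$ a bi-invariant metric and identifies $\mathfrak g^*$ with $\mathfrak g$. Fix a Cartan subalgebra $\mathfrak t$ and a system of positive roots, with half-sum $\rho$. In a unitary representation $U$, write $J_X=-i\,dU(X)$ for $X\in\mathfrak g$. A vector $w$ has weight $\nu\in\mathfrak t$ if $J_Hw=(\nu,H)w$ for all $H\in\mathfrak t$.

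Let $V_1$ be an irreducible representation with highest weight $\mu\neq0$ and unit highest weight vector $\xi^1$. (The case $\mu=0$ is trivial.) The vector $\xi=(\xi^1)^{\otimes m}$ generates the irreducible representation $(U,V_m)$ of highest weight $m\mu$. Put $d_m=\dim V_m$.

The stabilizer $K$ of the line $\mathbb C\xi^1$ is also the stabilizer of $\mu$, so $M=G/K$ is the coadjoint orbit. Give $M$ the quotient Riemannian metric and the base point $o=K$. For $x=gK$, let $\xi_x=U_g\xi$, which is defined up to a phase, and let $P_x$ be the projection onto $\mathbb C\xi_x$. Integrals over $G$ and $M$ use the invariant probability measures.

The group acts on $A=C(M)$ by translation and on $B_m=\operatorname{End}V_m$ by conjugation. We write $\alpha$ for both actions.

**The Dirac operators.** The identity component of $\ker U$ is independent of $m$, acts trivially on $M$, and is discarded in Rieffel's matrix Dirac operator. We divide $G$ by it, which changes none of the spaces or metrics being compared.

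Let $X_1,\dots,X_n$ be an orthonormal basis of $\mathfrak g$, and put $\partial_j=\frac{d}{dt}\big|_{t=0}\alpha_{\exp tX_j}$. Let $\kappa_1,\dots,\kappa_n$ be anticommuting skew-adjoint unitaries on a nonzero finite-dimensional Hilbert space $S$. The Dirac operator of $B_m$ is
$$D_m=\sum_j\partial_j\otimes\kappa_j\quad\text{on }B_m\otimes S,$$
where $B_m$ acts by left multiplication.

The Dirac operator $D$ of $M$ is a connection on a Hermitian spinor bundle followed by Clifford multiplication $c$. We use only the Leibniz rule $[D,f]=c(df)$, so the choices of bundle and connection do not matter. Set
$$L(f)=\|[D,f]\|\quad(f\in C^\infty(M)),\qquad L(T)=\|[D_m,T]\|\quad(T\in B_m).$$
Let $\mathcal L_A$ and $\mathcal L_m$ be the sets of self-adjoint elements with $L\le1$. The distance between two states is the supremum of their difference on the corresponding set.

**The bridge.** Both $A$ and $B_m$ embed in $C(M,B_m)$. Rieffel's bridge $\Pi_m$ consists of these embeddings and the projection $\omega(x)=P_x$.

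- Its *reach* is the Hausdorff distance, in norm, between $\mathcal L_A\,\omega$ and $\omega\,\mathcal L_m$.
- Its *height* is the largest distance from a state of $A$ or of $B_m$ to the set of restrictions, to that algebra, of states $\Phi$ of $C(M,B_m)$ with $\Phi(\omega)=1$.
- Its *length* is the larger of these two numbers.

By its definition [6], the propinquity is at most the length of any bridge.

**Theorem 1** (Rieffel [1, Theorem 16.7]). *The length of $\Pi_m$ tends to $0$. Hence the compact C\*-metric spaces $(B_m,L)$ converge to $(A,L)$ in the propinquity.*

### Previous proofs

The proof in [1] compares $L$ with the seminorms defined by a length function on $G$. Through [4], it then invokes three estimates from [3]. Propositions 10.1 and 12.1 there control the two halves of the reach, and Theorem 11.5 controls the height.

The height estimate was first proved in [2, §§4–6]. Its simplest proofs known to me are those of Rieffel [3, §11] and Sain [5, §4]. That method uses the injectivity of the Berezin symbol, approximates Lipschitz elements by finitely many isotypic components, and inverts the Berezin transform on those components. No rate of convergence is stated.

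For the weaker quantum Gromov–Hausdorff distance there is also Li's approach through continuous fields [7], and a variant for the sphere due to Aguilar, Kaad and Kyed [8].

### What is new

We replace this machinery with the variance inequality of §3. Its pointwise form is exactly the required bound on one half of the reach. Its integral over $M$ bounds the height. The proof needs no injectivity theorem, isotypic approximation, inversion or continuous field. Its inputs are Schur's lemma, the basic facts about roots and weights, and the basic properties of completely positive maps.

We keep Rieffel's use of the Berezin maps and of the concentration of coherent states, and we prove the facts about them that we need. Sections 2–4 contain the whole proof of Theorem 1.

The method also gives the following result, which I have not found in the literature. It is proved separately in §5.

**Theorem 2.** *There are constants $c_0,c_1>0$, independent of $m$, such that*
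$$c_0\,m^{-1/2}\le\operatorname{length}(\Pi_m)\le c_1\,m^{-1/2}\qquad(m\ge1).$$

## 2. Elementary facts

For $a\in B_m$, and for real $a\in C^\infty(M)$,
$$L(a)=\Big\|\sum_j\partial_ja\otimes\kappa_j\Big\|.\tag{1}$$
For matrices this is the Leibniz rule. For a real function, the Clifford relations show that both sides equal $\sup|da|$, the Lipschitz constant of $a$. Here $|da|^2=\sum_j(\partial_ja)^2$ because $G\to M$ is a Riemannian submersion.

For $T\in B_m$, put $\Gamma(T)=\sum_j(\partial_jT)^*\partial_jT$. This does not depend on the orthonormal basis, so $\Gamma(\alpha_gT)=\alpha_g\Gamma(T)$. If $Z=\sum_j\partial_jT\otimes\kappa_j$, then $\Gamma(T)$ is the normalized partial trace of $Z^*Z$ over $S$. Hence
$$\Gamma(T)\le L(T)^2,\qquad \|\alpha_gT-T\|\le L(T)\operatorname{dist}(e,g).\tag{2}$$
The second inequality follows from the first: every unit vector of $\mathfrak g$ can serve as $X_1$, and we integrate $\|\partial_1T\|\le L(T)$ along a geodesic.

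These facts also confirm that our spaces are compact C\*-metric spaces. The commutator seminorms $L$ are Leibniz, $*$-invariant and lower semicontinuous. On real functions $L$ is the Lipschitz constant. On the finite-dimensional algebra $B_m$ it vanishes only on scalars, by (2) and Schur's lemma.

The Berezin maps $\sigma:B_m\to A$ and $Q:A\to B_m$ are
$$\sigma(T)(x)=\langle\xi_x,T\xi_x\rangle,\qquad Q(f)=d_m\int f(x)P_x\,dx.$$
Schur's lemma gives $Q(1)=1$. Both maps are therefore unital and completely positive, hence completely contractive. They are equivariant, so they commute with each $\partial_j$. By (1),
$$\sigma(\mathcal L_m)\subset\mathcal L_A,\qquad Q(\mathcal L_A)\subset\mathcal L_m.\tag{3}$$
Let $\tau$ be the normalized trace of $B_m$. For real $f$, the definition of $Q$ and the Kadison–Schwarz inequality give
$$\tau(T\,Q(f))=\int\sigma(T)f,\qquad Q(f)^2\le Q(f^2).\tag{4}$$

## 3. The variance inequality

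Let $\delta$ be the smallest nonzero value of $(\mu,\beta)$ over the positive roots $\beta$, and put
$$\varepsilon_m=(m\delta)^{-1/2}.$$

**Lemma.** *For all $T\in B_m$ and $x\in M$,*
$$\|(1-P_x)T\xi_x\|^2\le\varepsilon_m^2\,\langle\xi_x,\Gamma(T)\xi_x\rangle\le\varepsilon_m^2\,L(T)^2.\tag{5}$$

For self-adjoint $T$, the left side is the variance $\sigma(T^2)(x)-\sigma(T)(x)^2$. The proof is modelled on the derivation of the Gaussian Poincaré inequality from the spectral gap of the harmonic oscillator. The use of the Casimir operator to study the variances of the generators in a coherent state goes back to Delbourgo and Fox [9].

*Proof.* The second inequality follows from (2). For the first, equivariance lets us take $x=o$. Write $\lambda=m\mu$.

Choose the orthonormal basis of $\mathfrak g$ to consist of a basis $(H_k)$ of $\mathfrak t$ and, for each positive root $\beta$, a pair $X_\beta,Y_\beta$ with $X_\beta+iY_\beta$ in the root space of $\beta$. The operators
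$$C_k=J_{H_k}-(\lambda,H_k),\qquad E_\beta=J_{X_\beta}+iJ_{Y_\beta}$$
all annihilate $\xi$. We claim that
$$N:=\sum_kC_k^2+\sum_{\beta>0}E_\beta^*E_\beta\ \ge\ 2m\delta\,(1-P_o).\tag{6}$$

Invariance of the inner product gives $[X_\beta,Y_\beta]=-\beta$, and therefore $J_{X_\beta}^2+J_{Y_\beta}^2=E_\beta^*E_\beta+J_\beta$. The Casimir operator is thus
$$\sum_jJ_{X_j}^2=\sum_kJ_{H_k}^2+2J_\rho+\sum_{\beta>0}E_\beta^*E_\beta .$$
It is a scalar by Schur's lemma, and evaluating on $\xi$ shows that it equals $|\lambda|^2+2(\rho,\lambda)$. So $N$ acts on the space of weight $\nu$ by the scalar
$$|\lambda-\nu|^2+|\lambda|^2-|\nu|^2+2(\rho,\lambda-\nu)=2(\lambda+\rho,\lambda-\nu).$$

Suppose $\nu\ne\lambda$. Then $\lambda-\nu$ is a sum of positive roots. Hence $(\rho,\lambda-\nu)\ge0$, and $(\lambda,\lambda-\nu)$ is either $0$ or at least $m\delta$. It is not $0$, because $|\nu|\le|\lambda|$ and $\nu\neq\lambda$. The space of weight $\lambda$ is $\mathbb C\xi$, so (6) follows.

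Now apply (6) to the vector $T\xi$. Since $C_k$ and $E_\beta$ annihilate $\xi$,
$$
\begin{aligned}
2m\delta\,\|(1-P_o)T\xi\|^2
&\le\sum_k\|[C_k,T]\xi\|^2+\sum_{\beta>0}\|[E_\beta,T]\xi\|^2\\
&\le2\sum_j\|[J_{X_j},T]\xi\|^2=2\langle\xi,\Gamma(T)\xi\rangle .\qquad\square
\end{aligned}
$$

## 4. Proof of Theorem 1

**Reach.** For self-adjoint $f$ and $T$,
$$\|f\omega-\omega T\|=\sup_x\|(T-f(x))\xi_x\|.\tag{7}$$

Given $T\in\mathcal L_m$, take $f=\sigma(T)$, which lies in $\mathcal L_A$ by (3). Then $(T-f(x))\xi_x=(1-P_x)T\xi_x$, so (7) is at most $\varepsilon_m$ by the Lemma.

Given $f\in\mathcal L_A$, take $T=Q(f)\in\mathcal L_m$. Put $u(y)=|\langle\xi^1_o,\xi^1_y\rangle|^2$, computed in $V_1$. Then $|\langle\xi_o,\xi_y\rangle|^2=u(y)^m$, and $Q(1)=1$ gives $d_m\int u^m=1$. Applying the inequality in (4) to $f-f(x)$, we get
$$\|(T-f(x))\xi_x\|^2\le d_m\int\operatorname{dist}(x,y)^2\,|\langle\xi_x,\xi_y\rangle|^2\,dy=\frac{\int\operatorname{dist}(o,y)^2\,u(y)^m\,dy}{\int u(y)^m\,dy}=:\gamma_m^2.$$
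The continuous function $u$ attains its maximum $1$ only at $o$. Outside any given neighbourhood of $o$ it is at most some $s<1$, while it exceeds $(1+s)/2$ on a set of positive measure. So the probability densities $u^m/\int u^m$ concentrate at $o$, and $\gamma_m\to0$. Therefore
$$\operatorname{reach}(\Pi_m)\le\max(\varepsilon_m,\gamma_m)\longrightarrow0.\tag{8}$$

**Height.** A probability measure $p$ on $M$ defines a state $\Phi(b)=\int\langle\xi_x,b(x)\xi_x\rangle\,dp(x)$ of $C(M,B_m)$ with $\Phi(\omega)=1$. It restricts to $p$ on $A$ and to $p\circ\sigma$ on $B_m$. Thus $A$ contributes nothing to the height. Given a state $\varphi$ of $B_m$, we may take $p=\varphi\circ Q$. This shows that
$$\operatorname{height}(\Pi_m)\le\sup_{T\in\mathcal L_m}\|T-Q(\sigma(T))\|.$$

Fix $T\in\mathcal L_m$, and put $f=\sigma(T)$ and $R=T-Q(f)$. By (4) and the Lemma,
$$\tau(R^2)=\tau(T^2)-2\int f^2+\tau(Q(f)^2)\le\int\big(\sigma(T^2)-f^2\big)\le\varepsilon_m^2 .$$

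To pass to the operator norm, choose a unit vector $w$ with $\|Rw\|=\|R\|$. We have $L(R)\le2$ by (3). So (2) and Schur's lemma give, respectively,
$$\|RU_gw\|=\|\alpha_{g^{-1}}(R)w\|\ge\|R\|-2\operatorname{dist}(e,g),\qquad \int_G\|RU_gw\|^2\,dg=\tau(R^2).$$
Restrict the integral to the ball of radius $r$ about $e$, whose measure we call $v(r)$. We obtain $\|R\|\le2r+\varepsilon_m/\sqrt{v(r)}$. Hence
$$\operatorname{height}(\Pi_m)\le2r+\frac{\varepsilon_m}{\sqrt{v(r)}}\qquad\text{for every }r>0.$$
Let $m\to\infty$ and then $r\to0$. The height tends to $0$, and with (8) this proves Theorem 1. $\square$

## 5. Supplement: the exact order

We now prove Theorem 2. This section is not needed for Theorem 1. The letter $C$ denotes positive constants independent of $m$.

**Lower bound.** Choose $X\in\mathfrak g$ such that $\xi^1$ is not an eigenvector of $J_X$, and let $T=J_X/m\in B_m$. Since $\partial_jT=J_{[X_j,X]}/m$ and $V_m\subset V_1^{\otimes m}$, we have $L(T)\le C$. Variances add over the factors of $\xi=(\xi^1)^{\otimes m}$, so $\|(1-P_o)T\xi\|=s\,m^{-1/2}$ with $s>0$ independent of $m$. By (7), the distance from $\omega T/C$ to $\mathcal L_A\,\omega$ is at least $s\,m^{-1/2}/C$.

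**Upper bound for the reach.** In $V_1$, the orbit map $y\mapsto P^1_y$ is a smooth embedding of the compact manifold $M$, and $\operatorname{tr}\big((P^1_y-P^1_o)^2\big)=2(1-u(y))$. Thus $\operatorname{dist}(o,y)^2\le C(1-u(y))$, which gives
$$\gamma_m^2\le C\,(1-d_m/d_{m+1}).$$
By Weyl's dimension formula,
$$\frac{d_m}{d_{m+1}}=\prod_{\beta>0}\frac{(m\mu+\rho,\beta)}{((m+1)\mu+\rho,\beta)}.$$
Each factor is at least $m/(m+1)$, so $\gamma_m^2\le C/m$. By (8), the reach is at most $Cm^{-1/2}$.

**Upper bound for the height.** Let $\mathcal C$ be the convex set of states $p\circ\sigma$, where $p$ ranges over the probability measures on $M$. Let $h$ be the largest distance from a state of $B_m$ to $\mathcal C$. As in §4, the height is at most $h$. Averaging (2) over $G$ shows that $h\le2\operatorname{diam}G$, so it suffices to treat large $m$.

We smooth a state and apply the Lemma to the square root of its density matrix. The quantity that appears is the skew information of Wigner and Yanase [10], which plays a related role in semiclassical transport on flat phase space [11].

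*Smoothing.* By rescaling a bump function, we find a constant $C_0$ and, for each small $r$, a smooth real function $\psi$ on $G$, supported in the ball of radius $r$ about $e$, with
$$\int\psi^2=1,\qquad\sum_j\|\partial_j\psi\|_2^2\le C_0/r^2.$$
Take $r=2\sqrt{C_0}\,\varepsilon_m$. Given a state $\varphi$ with density matrix $W$, define $F\ge0$ by
$$F^2=\int\psi(g)^2\,\alpha_g(W)\,dg.$$
By (2), the state $\varphi'(T)=\operatorname{tr}(FTF)$ is within distance $r$ of $\varphi$.

We next show that
$$\operatorname{tr}\Gamma(F)\le2\sum_j\|\partial_j\psi\|_2^2 .\tag{9}$$
This is a form of the standard bound of skew information by classical Fisher information. Fix $j$ and put $Z=\partial_jF$. In an eigenbasis of $F$ with eigenvalues $t_k$, set $Y_{kl}=Z_{kl}/(t_k+t_l)$. If $t_k=t_l=0$, then $Z_{kl}=0$ because $Z$ is a commutator with $F$, and we set $Y_{kl}=0$. Then $Y$ is self-adjoint and $Z=FY+YF$, so
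$$\operatorname{tr}Z^2=2\operatorname{tr}(Y^2F^2)+2\operatorname{tr}(FYFY)\ge2\operatorname{tr}(Y^2F^2).$$
On the other hand, Cauchy–Schwarz gives
$$\operatorname{tr}Z^2=\operatorname{tr}\big(Y\,\partial_j(F^2)\big)=2\int\psi\,\partial_j\psi\,\operatorname{tr}(Y\alpha_g(W))\,dg\le2\|\partial_j\psi\|_2\big(\operatorname{tr}(Y^2F^2)\big)^{1/2}.$$
Together these give $\operatorname{tr}Z^2\le2\|\partial_j\psi\|_2^2$. Summing over $j$ proves (9).

*Splitting off a coherent part.* Write $F\xi_x=a(x)\xi_x+\eta_x$, where $a=\sigma(F)$ and $\eta_x=(1-P_x)F\xi_x$. By the first inequality of (5), by (9), and by the choice of $r$,
$$\theta:=d_m\int\|\eta_x\|^2\,dx\le\varepsilon_m^2\operatorname{tr}\Gamma(F)\le\tfrac12 .$$
Since $\operatorname{tr}F^2=1$, we also have $d_m\int a^2=1-\theta$. For $T\in\mathcal L_m$, expand $\varphi'(T)=d_m\int\langle F\xi_x,TF\xi_x\rangle\,dx$ as
$$d_m\int a^2\sigma(T)\,dx+d_m\int\langle\eta_x,T\eta_x\rangle\,dx+2d_m\int a\operatorname{Re}\langle\eta_x,(1-P_x)T\xi_x\rangle\,dx.$$
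The first term is $(1-\theta)\varphi_0(T)$ for a state $\varphi_0\in\mathcal C$. The second is $\theta\varphi_1(T)$ for some state $\varphi_1$. Neither state depends on $T$. By the Lemma, the third term has absolute value at most
$$\varepsilon_m\,d_m\int\big(a^2+\|\eta_x\|^2\big)\,dx=\varepsilon_m.$$

Because $\mathcal C$ is convex, the state $(1-\theta)\varphi_0+\theta\varphi_1$ is within $\theta h\le h/2$ of $\mathcal C$. So $\varphi$ is within $r+\varepsilon_m+h/2$ of $\mathcal C$. Taking the supremum over $\varphi$ gives
$$h\le2(r+\varepsilon_m)\le Cm^{-1/2}.$$
This proves Theorem 2. $\square$

## References

1. M. A. Rieffel, *Dirac operators for matrix algebras converging to coadjoint orbits*, Comm. Math. Phys. 401 (2023), 1951–2009; arXiv:2108.01136.
2. M. A. Rieffel, *Matrix algebras converge to the sphere for quantum Gromov–Hausdorff distance*, Mem. Amer. Math. Soc. 168 (2004), no. 796, 67–91; arXiv:math/0108005.
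3. M. A. Rieffel, *Leibniz seminorms for "Matrix algebras converge to the sphere"*, in Quanta of Maths, Clay Math. Proc. 11 (2010); arXiv:0707.3229.
4. M. A. Rieffel, *Matricial bridges for "Matrix algebras converge to the sphere"*, in Operator Algebras and Their Applications, Contemp. Math. 671 (2016); arXiv:1502.00329.
5. J. Sain, *Berezin quantization from ergodic actions of compact quantum groups, and quantum Gromov–Hausdorff distance*, arXiv:0906.1829.
6. F. Latrémolière, *The quantum Gromov–Hausdorff propinquity*, Trans. Amer. Math. Soc. 368 (2016), 365–411.
7. H. Li, *Order-unit quantum Gromov–Hausdorff distance*, J. Funct. Anal. 231 (2006), 312–360.
8. K. Aguilar, J. Kaad and D. Kyed, *The Podleś spheres converge to the sphere*, Comm. Math. Phys. 392 (2022); arXiv:2102.12761.
9. R. Delbourgo and J. R. Fox, *Maximum weight vectors possess minimal uncertainty*, J. Phys. A 10 (1977), L233–L235.
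10. E. P. Wigner and M. M. Yanase, *Information contents of distributions*, Proc. Nat. Acad. Sci. USA 49 (1963), 910–918.
11. L. Lafleche, *Quantum optimal transport and weak topologies*, arXiv:2306.12944.
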